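\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sig}{\boldsymbol{\Sigma}^0}
\newcommand{\Pii}{\boldsymbol{\Pi}^0}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\id}{\operatorname{id}}
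\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal reductions between Polish spaces of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the codings of separable Banach spaces by norms, by pseudonorms and by closed subspaces of a universal space. Pseudonorms can be converted into subspaces by a $\Sig_2$-measurable map for every admissible topology. For the Wijsman topology, the conversion can be made continuous if the universal space is the Gurari\u{\i} space, but not if it is a $C(K)$ space. We also show that pseudonorms of infinite-dimensional spaces cannot be continuously converted into norms. This settles both questions posed by C\'uth, Dole\v{z}al, Doucha and Kurka.

Borel ranks are the same for norms, for pseudonorms and for the Wijsman topology over the Gurari\u{\i} space. Over $C(2^\N)$ they may be lower by one, and this happens at every finite level.
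\end{abstract}
\maketitle

\section*{Introduction}

To measure the complexity of a class of separable Banach spaces, one first needs a space of codes for them. Bossard \cite{Bo} used the set $SB(X)$ of closed subspaces of a universal space $X$, with its Effros Borel structure. This is enough to decide whether a class is Borel, but a Borel rank requires a topology. Godefroy and Saint-Raymond \cite{GS} singled out a family of Polish topologies on $SB(X)$, called \emph{admissible}, which includes the Wijsman topology $\tau_W$. C\'uth, Dole\v{z}al, Doucha and Kurka \cite{CDDK1} worked instead with the Polish space $\PP$ of pseudonorms on $c_{00}$, its subspace $\PP_\infty$ of codes of infinite-dimensional spaces, and the subspace $\B\subseteq\PP_\infty$ of norms. Many exact ranks have since been computed in these spaces \cite{CDDK2,CDKR}, and related codings of other structures are studied in \cite{Ka,Ni}.

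Codings are compared by means of \emph{reductions}, that is, maps sending each code to a code of a linearly isometric space. For every admissible topology, the following reductions are constructed in \cite{CDDK1}:
\begin{itemize}
\item a continuous one from $SB(X)$ to $\PP$ (Theorem 2.3 there);
\item a $\Sig_2$-measurable one from $\PP_\infty$ to $\B$ (Proposition 2.6);
\item a $\Sig_2$-measurable one from $\B$ to $SB(X)$ (Theorem 2.11, the main comparison result);
\item a $\Sig_3$-measurable one from $\PP$ to $SB(X)$ (Theorem 2.14).
\end{itemize}
Question 1 of that paper asks for a continuous reduction from $\PP_\infty$ to $\B$, and Question 2 for a $\Sig_2$-measurable one from $\PP_\infty$ to $SB(X)$. We know of no earlier answer to either.

Our first result extends the main comparison result from $\B$ to $\PP$, which answers Question 2 positively. More importantly, it shows that the existence of a continuous reduction depends on the universal space. By $\G$ we denote the Gurari\u{\i} space.

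\begin{thmx}\label{thm:A}
\leavevmode
\begin{enumerate}[(i)]
\item For every universal space $X$ and every admissible topology $\tau$, there is a $\Sig_2$-measurable reduction from $\PP$ to $(SB(X),\tau)$.
\item There is a continuous reduction from $\PP$ to $(SB(\G),\tau_W)$.
\item If $K$ is a compact metrizable space, there is no continuous reduction from $\B$ to $(SB(C(K)),\tau_W)$.
\end{enumerate}
\end{thmx}

Part (i) only needs isometric embeddings of the coded spaces into one space that depend continuously on the code. In the theory of continuous fields this is called subtriviality. Blanchard and Kirchberg \cite[Corollary 2.8]{BK} proved it for separable fields of complex Banach spaces over compact metric spaces; see also Li \cite[Proposition 7.4]{Li} for real fields. Thus (i) can also be deduced from that work, although the connection seems to have gone unnoticed. Part (ii) requires more: the distance from each vector of $\G$ to the embedded space has to vary continuously. By (iii), this cannot be achieved in a $C(K)$ space.

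Question 1 has a negative answer.

\begin{thmx}\label{thm:B}
There is no continuous reduction from $\PP_\infty$ to $\B$. Nor is there one from $(SB_\infty(X),\tau_W)$ to $\B$, for any universal space $X$.
\end{thmx}

Together with \cite{CDDK1}, these theorems determine the best reduction in all twelve directions between the four codings
\[
\B,\qquad \PP_\infty,\qquad (SB_\infty(\G),\tau_W),\qquad (SB_\infty(C(2^\N)),\tau_W).
\]
A $\Sig_2$-measurable reduction always exists, and a continuous one exists exactly when the target is $\PP_\infty$ or $(SB_\infty(\G),\tau_W)$.

Finally, we determine how much a Borel rank can depend on the coding.

\begin{thmx}\label{thm:C}
Let $\A$ be a class of infinite-dimensional separable Banach spaces closed under surjective linear isometries, and let $1\le\alpha<\omega_1$.
\begin{enumerate}[(i)]
\item If $\A$ is $\Sig_\alpha$ in one of $\B$, $\PP_\infty$ and $(SB_\infty(\G),\tau_W)$, then it is $\Sig_\alpha$ in all three, and in every admissible topology.
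\item If $\A$ is $\Sig_\alpha$ in some admissible topology, then it is $\Sig_{1+\alpha}$ in these three codings. In particular, nothing is lost when $\alpha\ge\omega$.
\item For every $n\in\N$ there is such a class which is $\Sig_n$ in $(SB_\infty(C(2^\N)),\tau_W)$ but is not $\Pii_{n+1}$, and hence not $\Sig_n$, in these three codings.
\end{enumerate}
\end{thmx}

Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}, respectively.

\subsection*{Notation}
Statements from \cite{CDDK1} are numbered as in its arXiv version. All Banach spaces are real. Isometries and isomorphisms are linear and need not be surjective, and $X\equiv Y$ means that there is a surjective isometry. A \emph{universal} space is a separable Banach space containing an isometric copy of every separable Banach space. We write $B(x,r)$ for the closed ball, and $|\cdot|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of a Hilbert space. A map is \emph{$\Sig_n$-measurable} if preimages of open sets are $\Sig_n$.

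Let $(e_k)$ be the unit vector basis of $c_{00}$, and let $V\subseteq c_{00}$ consist of the vectors with rational coordinates. The set $\PP$ of pseudonorms on $c_{00}$ carries the topology of pointwise convergence on $V$. Since $|\mu(a)-\mu(b)|\le\sum_k|a_k-b_k|\mu(e_k)$, the function $(\mu,a)\mapsto\mu(a)$ is continuous on $\PP\times\Span\{e_1,\dots,e_n\}$ for each $n$. The space $X_\mu$ coded by $\mu$ is the completion of $(c_{00},\mu)/\mu^{-1}(0)$. We have $\mu\in\PP_\infty$ if $\dim X_\mu=\infty$, and $\mu\in\B$ if $\mu$ is a norm.

For a separable Banach space $X$, let $SB(X)$ be the set of its closed subspaces and $SB_\infty(X)$ the set of the infinite-dimensional ones. For open $O\subseteq X$, let $E^+(O)$ be the family of closed sets meeting $O$. A topology on $SB(X)$ is \emph{admissible} if it is induced by a Polish topology on the closed subsets of $X$ in which all sets $E^+(O)$ are open, and which has a subbasis consisting of countable unions of sets $E^+(O)\setminus E^+(O')$. The \emph{Wijsman topology} $\tau_W$ is generated by the functions $F\mapsto\dist(x,F)$, $x\in X$. It is admissible \cite[Section 2]{GS}.

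We use the following characterization of $\G$ (see \cite[Definition 3.2]{CDDK1}). Up to isometry, it is the only separable Banach space with this property: whenever $A\subseteq\G$ and $B$ are finite-dimensional, $g:A\to B$ is an isometry and $\varepsilon>0$, there is an injective operator $j:B\to\G$ with $\|j\|,\|j^{-1}\|\le1+\varepsilon$ and $\|jg-\id_A\|\le\varepsilon$.

\section{Reductions from $\PP$ to $SB(X)$}\label{sec:A}

This section contains the proof of Theorem~\ref{thm:A}. We first build one space for which a Wijsman continuous reduction exists, and then place it suitably inside $\G$. The last subsection gives the obstruction for $C(K)$ spaces.

\subsection{A continuous choice of subspaces}

\begin{theorem}\label{thm:U}
There are a separable Banach space $U$ and a continuous reduction from $\PP$ to $(SB(U),\tau_W)$.
\end{theorem}

As in \cite[Proposition 2.15]{CDDK1}, the starting point is to extend single functionals to equicontinuous families of functionals. We obtain these families from nearest point projections.

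Put $\M=\{\mu\in\PP:\mu(e_k)\le2^{-k}\text{ for all }k\}$, a compact subset of $\PP$. For $\mu\in\PP$ define
\begin{equation}\label{eq:hat}
\widehat\mu\Big(\sum_k a_ke_k\Big)=\mu\Big(\sum_k\frac{2^{-k}a_k}{1+\mu(e_k)}\,e_k\Big).
\end{equation}
Then $\mu\mapsto\widehat\mu$ is a continuous reduction from $\PP$ to $\M$.

Each $\mu\in\M$ satisfies $\mu(a)\le|a|$, so it extends continuously to $\ell_2$. Moreover, $\mu(a)\le2^{-n}|a|$ if the first $n$ coordinates of $a$ vanish. It follows that
\[
d(\mu,\lambda)=\sup_{|a|\le1}|\mu(a)-\lambda(a)|\qquad\text{and}\qquad\rho=2\sqrt d
\]
are compatible metrics on $\M$. For $\mu\in\M$ let
\[
D_\mu=\{f\in\ell_2:\ip fa\le\mu(a)\text{ for all }a\in\ell_2\}.
\]
This is a closed convex symmetric subset of the compact set $Q=\{f:|f_k|\le2^{-k}\text{ for all }k\}\subseteq B_{\ell_2}$. By the Hahn--Banach theorem, $\mu(a)=\max_{f\in D_\mu}\ip fa$. Let $r_\mu$ be the nearest point projection of $\ell_2$ onto $D_\mu$. The following estimate is classical.

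\begin{lemma}\label{lem:proj}
For $q\in Q$ and $\mu,\lambda\in\M$ we have $|r_\mu(q)-r_\lambda(q)|\le\rho(\mu,\lambda)$.
\end{lemma}
\begin{proof}
Put $p=r_\mu(q)$ and $p'=r_\lambda(q)$. The functional $\ip{q-p}{\cdot}$ attains its maximum over $D_\mu$ at $p$, so
\[
\ip{q-p}{p'-p}\le\lambda(q-p)-\mu(q-p)\le2d(\mu,\lambda).
\]
Symmetrically, $\ip{q-p'}{p-p'}\le2d(\mu,\lambda)$. Adding these inequalities gives $|p-p'|^2\le4d(\mu,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
It suffices to define the reduction on $\M$. Let $S$ be the set of all $1$-Lipschitz maps $s:(\M,\rho)\to\ell_2$ such that $s(\lambda)\in D_\lambda$ for every $\lambda$. The set $S$ is convex and symmetric, and by the Arzel\`a--Ascoli theorem it is compact in the supremum metric. If $f\in D_\mu$, then by Lemma~\ref{lem:proj} the map $\lambda\mapsto r_\lambda(f)$ belongs to $S$. Hence $\{s(\mu):s\in S\}=D_\mu$.

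For $\mu\in\M$ and $a\in c_{00}$ define $u_{\mu,a}\in C(S)$ by $u_{\mu,a}(s)=\ip{s(\mu)}a$. Then
\begin{equation}\label{eq:u}
\|u_{\mu,a}\|=\mu(a)\qquad\text{and}\qquad\|u_{\mu,a}-u_{\lambda,a}\|\le|a|\,\rho(\mu,\lambda).
\end{equation}
Let $U\subseteq C(S)$ be the closed linear span of all these functions, and let $F_\mu$ be the closure of $\{u_{\mu,a}:a\in c_{00}\}$. Then $U$ is separable and $F_\mu\equiv X_\mu$.

The elements of $U$ are continuous, affine and odd on $S$. So the evaluations at points of $S$ form a weak$^*$ compact, convex, symmetric and norming subset of $B_{U^*}$. By the bipolar theorem they fill $B_{U^*}$. The evaluation at $s$ annihilates $F_\mu$ exactly when $s(\mu)=0$. Therefore
\begin{equation}\label{eq:dist}
\dist(u,F_\mu)=\max\{u(s):s\in S,\ s(\mu)=0\},\qquad u\in U.
\end{equation}

Fix $u\in U$, and let $\omega$ be its modulus of continuity on $S$. Let $\mu\ne\lambda$ and $\varepsilon=\rho(\mu,\lambda)$. Denote by $\pi$ the nearest point projection of $\ell_2$ onto $\varepsilon B_{\ell_2}$, and put $\theta(f)=f-\pi(f)$. The inequality $\ip{\pi(f)-\pi(g)}{f-g}\ge|\pi(f)-\pi(g)|^2$ shows that $\theta$ is $1$-Lipschitz. Also, $\theta(f)$ lies on the segment from $0$ to $f$. Thus $\theta\circ s\in S$ for each $s\in S$, and $\theta\circ s$ is within distance $\varepsilon$ of $s$.

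Take $s$ attaining the maximum in \eqref{eq:dist}. Since $s(\mu)=0$, we have $|s(\lambda)|\le\varepsilon$, so $\theta\circ s$ vanishes at $\lambda$. By \eqref{eq:dist} applied to $\lambda$,
\[
\dist(u,F_\lambda)\ge u(\theta\circ s)\ge\dist(u,F_\mu)-\omega(\rho(\mu,\lambda)).
\]
Exchanging $\mu$ and $\lambda$, we see that $\mu\mapsto\dist(u,F_\mu)$ is continuous.
\end{proof}

\begin{remark}
By \eqref{eq:u}, the maps $\chi_k(\mu)=2^k(1+\mu(e_k))\,u_{\widehat\mu,e_k}$ are continuous on $\PP$ and satisfy $\|\sum a_k\chi_k(\mu)\|=\mu(\sum a_ke_k)$. So \cite[Proposition 2.12]{CDDK1} holds for $\PP$ in place of $\B$, which was left open there.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
We may assume $U\subseteq X$. Let $\Phi$ be the reduction from Theorem~\ref{thm:U}. For open $O\subseteq X$, the set $\Phi^{-1}(E^+(O))=\Phi^{-1}(E^+(O\cap U))$ is open. Hence the preimage of each member of the subbasis in the definition of admissibility is $F_\sigma$. As $\tau$ is second countable, every $\tau$-open set is a countable union of finite intersections of such members. So its preimage is $F_\sigma$ too.
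\end{proof}

\subsection{The Gurari\u{\i} space}

The Wijsman topology on $SB(U)$ may change when $U$ is enlarged. We show that it does not change along the usual construction of $\G$ by push-outs (see e.g.\ \cite{GK}).

\begin{proposition}\label{prop:G}
Every separable Banach space $U$ embeds isometrically into $\G$ in such a way that the inclusion $(SB(U),\tau_W)\to(SB(\G),\tau_W)$ is continuous.
\end{proposition}
\begin{proof}
Call an isometric inclusion $Y\subseteq Y'$ \emph{good} if $F\mapsto\dist(x,F)$ is continuous on $(SB(Y),\tau_W)$ for every $x\in Y'$. Compositions of good inclusions are good. It suffices to check the condition for a dense set of vectors $x$.

Let $A\subseteq B$ be finite-dimensional spaces and let $u:A\to Y$ be an operator with $\|u\|\le1$. Consider the push-out
\[
Y'=(Y\oplus_1B)/\{(ua,-a):a\in A\}.
\]
The canonical map $Y\to Y'$ is an isometry. The canonical map $j:B\to Y'$ extends $u$ and satisfies $\|jb\|=\inf_{a\in A}(\|ua\|+\|b-a\|)$. So $\|j\|\le1$, and if $\|ua\|\ge c\|a\|$ on $A$ for some $c\in(0,1]$, then $\|jb\|\ge c\|b\|$ on $B$. For $y\in Y$, $b\in B$ and $F\in SB(Y)$ we have
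\[
\dist(y+jb,F)=\inf_{a\in A}\big(\dist(y+ua,F)+\|b-a\|\big).
\]
The infimum may be restricted to the compact set of those $a$ with $\|b-a\|\le\|y\|+\|b\|$. Distance functions are $1$-Lipschitz, so their pointwise convergence is uniform on compact sets. Therefore $Y\subseteq Y'$ is good.

We construct separable spaces $U=U_0\subseteq U_1\subseteq\cdots$ with countable dense sets $\Delta_n\subseteq U_n$. A \emph{task of level $n$} consists of a space $B=\R^l$ whose unit ball is a polytope with rational vertices, a coordinate subspace $A=\R^m$ with $m\le l$, and an operator $u:A\to U_n$ of norm at most one which maps the unit vector basis into $\Delta_n$. There are countably many tasks of each level. By the usual bookkeeping, we let $U_{n+1}$ be the push-out of $U_n$ given by a task of level at most $n$, so that every task is eventually used. Let $G$ be the completion of $\bigcup_nU_n$. Then $U\subseteq G$ is good.

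It remains to check that $G\equiv\G$. Let $g:A\to B$ be an isometry, where $A\subseteq G$ and $B$ are finite-dimensional, and let $\delta\in(0,1)$. Identify $B$ with $\R^l$ so that $g(A)=\R^m$. Choose a norm $\|\cdot\|'$ on $\R^l$ whose ball is a rational polytope and which satisfies
\[
(1+\delta)\|\cdot\|_B\le\|\cdot\|'\le(1+2\delta)\|\cdot\|_B.
\]
Choose $n$ and $u:\R^m\to U_n$, mapping the basis into $\Delta_n$, with $\|ug-\id_A\|\le\delta$. Put $c=(1-\delta)/(1+2\delta)$. Then $c\|a\|'\le\|ua\|\le\|a\|'$ on $\R^m$, so these data form a task. The corresponding map $j:B\to G$ satisfies $jg=ug$ and $c\|b\|_B\le\|jb\|\le(1+2\delta)\|b\|_B$. Since $\delta$ is arbitrary, $G$ has the property characterizing $\G$.
\end{proof}

Theorem~\ref{thm:A}(ii) follows from Theorem~\ref{thm:U} and Proposition~\ref{prop:G}.

\subsection{Spaces of continuous functions}

Let $K$ be a compact metrizable space. In $C(K)$, the Wijsman topology controls distances not only to balls, but also to finite intersections of balls.

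\begin{proposition}\label{prop:gamma}
Let $x_1,\dots,x_m\in C(K)$ and $r_1,\dots,r_m\in\R$. Then the function
\[
\gamma(F)=\inf_{y\in F}\max_{i\le m}\big(\|x_i-y\|-r_i\big)
\]
is lower semicontinuous on $(SB(C(K)),\tau_W)$.
\end{proposition}
\begin{proof}
Suppose that $F_n\to F$ and $\gamma(F_n)<c<\gamma(F)$ for all $n$. The set $C=\bigcap_iB(x_i,r_i+c)$ meets every $F_n$, while $\delta:=\dist(F,C)\ge\gamma(F)-c>0$. Note that $C=\{y:g\le y\le h\}$, where $g=\max_i(x_i-r_i-c)$ and $h=\min_i(x_i+r_i+c)$.

Put $R=\operatorname{diam}C+2\delta$ and $\lambda=\delta/(2R)\le1/4$. Choose $f\in F$ with $\dist(f,C)<\delta/(1-\lambda)$, and let
\[
w=\max\{g,\min\{f,h\}\}\in C,\qquad x=w-f.
\]
For $y\in C$ and $t\in K$, the number $x(t)$ lies between $0$ and $y(t)-f(t)$. Consequently $\|x\|=\dist(f,C)<2\delta$ and $\|y-f\|\le R$. Moreover,
\[
|x(t)-\lambda(y(t)-f(t))|\le\max\{(1-\lambda)|x(t)|,\ \lambda|y(t)-f(t)|\}.
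\]
Taking $y\in C\cap F_n$, we obtain
\[
\dist(x+\lambda f,F_n)\le\max\{(1-\lambda)\|x\|,\ \delta/2\}<\delta,
\]
and the middle term does not depend on $n$. But $\dist(x+\lambda f,F)=\dist(w,F)\ge\delta$. This contradicts $F_n\to F$.
\end{proof}

Let $\mathcal L$ be the class of Banach spaces in which, for any finitely many pairwise intersecting balls $B(x_i,r_i)$ and any $\varepsilon>0$, the balls $B(x_i,r_i+\varepsilon)$ have a common point. By a theorem of Lindenstrauss \cite{Lin} these are exactly the $L_1$-preduals, but we only use the definition.

\begin{corollary}\label{cor:L}
The members of $\mathcal L$ form a closed subset of $(SB(C(K)),\tau_W)$.
\end{corollary}
\begin{proof}
Let $F_n\to F$ with $F_n\in\mathcal L$. Let $B(x_i,r_i)$, $i\le m$, be pairwise intersecting balls of $F$, and let $\varepsilon>0$. For large $n$ there are $x_i^n\in F_n$ with $\|x_i^n-x_i\|<\varepsilon$. The balls of $F_n$ with centers $x_i^n$ and radii $r_i+\varepsilon$ intersect pairwise, so $\gamma(F_n)\le2\varepsilon$. By Proposition~\ref{prop:gamma}, $\gamma(F)\le2\varepsilon$. As $\varepsilon$ is arbitrary, $F\in\mathcal L$.
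\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
If there were a continuous reduction, the set $\{\mu\in\B:X_\mu\in\mathcal L\}$ would be closed by Corollary~\ref{cor:L}. We have $C(2^\N)\in\mathcal L$, because its balls are order intervals, and the codes of a universal space are dense in $\B$ by \cite[Corollary 1.10]{CDDK1}. So this set would be all of $\B$. However, $\ell_2\notin\mathcal L$, as is shown by three unit balls centered at the vertices of an equilateral triangle of side $2$.
\end{proof}

\section{Reductions from $\PP_\infty$ to $\B$}\label{sec:B}

The aim of this section is the following result, from which Theorem~\ref{thm:B} follows at once.

\begin{theorem}\label{thm:family}
There are a Banach space $Z$ isomorphic to $\ell_2$, a compact metrizable space $\Omega$ and subspaces $Y_t\in SB_\infty(Z)$, $t\in\Omega$, with the following properties.
\begin{enumerate}[(a)]
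\item For every separable Banach space $X\supseteq Z$, the map $t\mapsto Y_t$ is continuous into $(SB_\infty(X),\tau_W)$.
\item There is no continuous map $\Omega\ni t\mapsto\nu_t\in\B$ with $X_{\nu_t}\equiv Y_t$ for all $t$.
\end{enumerate}
\end{theorem}

Indeed, (a) and (b) exclude a continuous reduction from $(SB_\infty(X),\tau_W)$ to $\B$ for every universal $X$. Since this space reduces continuously to $\PP_\infty$, they exclude one from $\PP_\infty$ to $\B$ as well.

The topological idea comes from Dixmier and Douady \cite{DD}, who found a continuous field of infinite-dimensional Hilbert spaces in which every continuous section vanishes somewhere. Such a field is not by itself a counterexample, because a reduction need not come with a continuous choice of isometries. We therefore renorm the fibers so that the isometries are automatically continuous up to sign. Norms whose only surjective isometries are $\pm\id$ are well known \cite{Be,Ja}. We need a stronger form of rigidity, valid for approximate embeddings of subspaces.

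\subsection{A rigid renorming of the Hilbert space}

Let $H=E\oplus_2\ell_2$, where $E$ is the Euclidean plane, and let $(h_j)$ be an orthonormal basis of the second summand. Fix pairwise linearly independent unit vectors $u_j\in E$, $j\in\N$, which are dense in the unit circle. Every point of the circle is then a cluster point of $(u_j)$. Put
\[
b_j=u_j+h_j,\qquad p(x)=\sum_{j=1}^\infty4^{-j}|\ip x{b_j}|,\qquad\|x\|=|x|+p(x),
\]
and let $Z=(H,\|\cdot\|)$. We have $|x|\le\|x\|\le2|x|$, and $p$ is weakly sequentially continuous.

The first lemma says that a point of $Z$ is determined by its distances to the points of $E$.

\begin{lemma}\label{lem:distances}
If $y,z\in Z$ satisfy $\|f-y\|\le\|f-z\|$ for all $f\in E$, then $y=z$.
\end{lemma}
\begin{proof}
Let $f\in E$ be a Euclidean unit vector not orthogonal to any $u_j$. By dominated convergence, $\|sf-y\|-s\|f\|\to-\varphi_f(y)$ as $s\to+\infty$, where
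\[
\varphi_f(y)=\ip yf+\sum_j4^{-j}\operatorname{sgn}\ip f{u_j}\,\ip y{b_j}.
\]
Thus $\varphi_f(y)\ge\varphi_f(z)$. As $\varphi_{-f}=-\varphi_f$, the vector $x=y-z$ satisfies $\varphi_f(x)=0$ for all such $f$.

Fix $k$, and let $f$ tend to a unit vector orthogonal to $u_k$, first from one side and then from the other. The two limits of $\varphi_f(x)$ differ by $2\cdot4^{-k}\ip x{b_k}$. So $\ip x{b_k}=0$ for all $k$. Since $\ip x{h_k}\to0$, we get $\ip x{u_k}\to0$, and hence $x$ is orthogonal to $E$. Then $\ip x{h_k}=0$ for all $k$, so $x=0$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $T_n:E\to Z$ be linear maps with $\|T_nf\|\to\|f\|$ for every $f\in E$. Then there are signs $\varepsilon_n$ such that $\varepsilon_nT_n\to\id_E$ in norm.
\end{lemma}
\begin{proof}
It suffices to show that every subsequence has a further subsequence converging to $\id_E$ or to $-\id_E$. So we may assume that, for all $f\in E$, the vectors $T_nf$ converge weakly to some $Tf$ and $|T_nf|$ converges to some $q(f)$. Then $q$ is a norm given by an inner product, and $|Tf|\le q(f)$. Let $T^*:H\to E$ be the Hilbert space adjoint and put $v_j=4^{-j}T^*b_j$. Passing to the limit in $\|T_nf\|=|T_nf|+p(T_nf)$ gives
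\begin{equation}\label{eq:norms}
q(f)+\sum_j|\ip f{v_j}|=|f|+\sum_j4^{-j}|\ip f{u_j}|,\qquad f\in E.
\end{equation}

Let $L\subseteq E$ be a line through $0$, and take Euclidean unit vectors $y\in L$ and $x\perp L$ in $E$. For a seminorm $N$ on $E$ consider
\[
\lim_{s\to0^+}\frac{N(x+sy)+N(x-sy)-2N(x)}{2s}.
\]
This limit is $0$ for $N=q$ and for $N=|\cdot|$. For $N=|\ip{\cdot}v|$ it is $|v|$ if $v\in L$ and $0$ otherwise, and the quotient is bounded by $|v|$. So \eqref{eq:norms} yields
\begin{equation}\label{eq:lines}
\sum_{j:\,v_j\in L}|v_j|=\sum_{j:\,u_j\in L}4^{-j}\qquad\text{for every }L.
\end{equation}
Hence the two series in \eqref{eq:norms} are equal, and $q=|\cdot|$. In particular $|Tf|\le|f|$, and so $|v_j|\le\sqrt2\cdot4^{-j}$.

We show by induction that $v_k$ is a nonzero multiple of $u_k$. If this holds for all $j<k$ but fails for $k$, then \eqref{eq:lines} with $L=\R u_k$ gives
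\[
4^{-k}\le\sqrt2\sum_{j>k}4^{-j}=\tfrac{\sqrt2}3\,4^{-k},
\]
which is absurd. Thus $v_k$ is the only $v_j$ on the line $\R u_k$, and \eqref{eq:lines} gives $T^*b_k=\pm u_k$.

Since $T^*$ has finite rank, $T^*h_k\to0$. Passing to cluster points of $(u_k)$, we get $T^*u=\pm u$ for each $u$ in the unit circle of $E$. So $T^*|_E=\varepsilon\id_E$ for a single sign $\varepsilon$. Now $\ip{Tf}f=\varepsilon|f|^2$ and $|Tf|\le|f|$, whence $Tf=\varepsilon f$. Finally $|T_nf|\to|f|=|Tf|$, so the convergence $T_nf\to Tf$ is in norm.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $J,J_n:c_{00}\to Z$ be linear maps such that $E\subseteq\overline{J(c_{00})}$ and $\|J_na\|\to\|Ja\|$ for all $a\in c_{00}$. Then there are signs $\varepsilon_n$ such that $\varepsilon_nJ_na\to Ja$ in norm for all $a\in c_{00}$.
\end{proposition}
\begin{proof}
Choose linear maps $A_m:E\to c_{00}$ with $JA_m\to\id_E$. For fixed $m$, $f$ and $a$ we have $\|J_n(A_mf-a)\|\to\|JA_mf-Ja\|$. By a diagonal argument, there are integers $m(n)\to\infty$ such that the maps $T_n=J_nA_{m(n)}$ satisfy
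\begin{equation}\label{eq:diag}
\|T_nf-J_na\|\to\|f-Ja\|
\end{equation}
for all $a\in V$ and all $f\in E$ with rational coordinates. The sequence $(T_n)$ is then bounded, as is $(J_ne_k)_n$ for each $k$. So \eqref{eq:diag} holds for all $a\in c_{00}$ and $f\in E$.

Taking $a=0$, we obtain from Lemma~\ref{lem:plane} signs with $\varepsilon_nT_n\to\id_E$. Fix $a$ and put $z_n=\varepsilon_nJ_na$ and $z=Ja$. By \eqref{eq:diag}, $\|f-z_n\|\to\|f-z\|$ for all $f\in E$. Every weak limit $y$ of a subsequence of $(z_n)$ thus satisfies $\|f-y\|\le\|f-z\|$ on $E$, and so equals $z$ by Lemma~\ref{lem:distances}. Hence $z_n\to z$ weakly, and $p(z_n)\to p(z)$. As $\|z_n\|\to\|z\|$, it follows that $|z_n|\to|z|$. Therefore $z_n\to z$ in norm.
\end{proof}

\subsection{The topological obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $H_i=\Span\{h_{2i-1},h_{2i}\}$. Let $\Omega$ be the set of sequences $t=(t_i)$, where $t_i$ is a line through $0$ in $H_i$. We give $\Omega$ the product topology, so it is a product of real projective lines. Put
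\[
Y_t=\overline{\Span}\Big(E\cup\bigcup_it_i\Big)\subseteq Z,
\]
and let $P_t$ be the orthogonal projection of $H$ onto $Y_t$. The map $t\mapsto P_tz$ is norm continuous for every $z\in H$.

(a) Let $t^n\to t$ and $x\in X$. As $P_{t^n}y\to y$ for $y\in Y_t$, we have $\limsup_n\dist(x,Y_{t^n})\le\dist(x,Y_t)$. Conversely, suppose that vectors $y_n\in Y_{t^n}$ converge weakly to $y$ along a subsequence. Along this subsequence,
\[
\ip yz=\lim\ip{y_n}{P_{t^n}z}=\ip y{P_tz},\qquad z\in H,
\]
so $y\in Y_t$. Reflexivity of $Z$ and weak lower semicontinuity of the norm of $X$ now give $\dist(x,Y_t)\le\liminf_n\dist(x,Y_{t^n})$.

(b) Suppose that $t\mapsto\nu_t$ is such a map. For each $t$ choose a surjective isometry $J_t:X_{\nu_t}\to Y_t$. As $\nu_t$ is a norm, $J_t$ is injective on $c_{00}$. By Proposition~\ref{prop:rigid}, whenever $t^n\to t$, there are signs $\varepsilon_n$ with $\varepsilon_nJ_{t^n}a\to J_ta$ for all $a\in c_{00}$.

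Fix $t^0\in\Omega$ and put $x_0=J_{t^0}e_1\ne0$. The function $t\mapsto|\ip{J_te_1}{x_0}|$ is continuous, so it is positive on a set of the form
\[
\Omega'=\{t\in\Omega:t_i=t^0_i\text{ for }i\le m\}.
\]
Replacing some $J_t$ by $-J_t$, we may assume that $\ip{J_te_1}{x_0}>0$ on $\Omega'$. For a convergent sequence in $\Omega'$, the signs $\varepsilon_n$ are then eventually equal to $1$. Hence $t\mapsto J_ta$ is norm continuous on $\Omega'$ for each $a\in c_{00}$.

Put $d=m+2$. The set
\[
\{J_ta:t\in\Omega',\ a\in\Span\{e_1,\dots,e_{d+1}\},\ |a|=1\}
\]
is compact and does not contain $0$. So there is $n>m$ such that the orthogonal projection $\pi_n$ onto $E\oplus H_1\oplus\dots\oplus H_n$ does not vanish on it.

Consider the torus $\{t\in\Omega':t_i=t_i^0\text{ for }i>n\}$, of dimension $n-m$. The spaces $\pi_n(Y_t)=E\oplus t_1\oplus\dots\oplus t_n$ form a vector bundle $\xi$ of rank $d+n-m$ over it. This bundle is the sum of a trivial bundle of rank $d$ and the tautological line bundles of the $n-m$ factors.

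We use the basic properties of Stiefel--Whitney classes \cite[\S4]{MS}. The continuous sections $t\mapsto\pi_nJ_te_k$, $k\le d+1$, are linearly independent at every point. So $\xi$ is the sum of a trivial bundle and a bundle of rank $n-m-1$, and $w_{n-m}(\xi)=0$. On the other hand, the Whitney product formula gives $w_{n-m}(\xi)=\alpha_{m+1}\cdots\alpha_n$, where $\alpha_i$ is the pullback of the generator of the first mod $2$ cohomology of the $i$-th factor. This product is nonzero by the K\"unneth formula, a contradiction.
\end{proof}

\section{Borel complexity in different codings}\label{sec:C}

In this section we prove Theorem~\ref{thm:C}. A \emph{class} always means a class of infinite-dimensional separable Banach spaces closed under surjective isometries. Its complexity in a coding is the complexity of the set of codes of its members.

\subsection{Transfer of Borel classes}

Although $\PP_\infty$ does not reduce continuously to $\B$, a standard category argument shows that Borel ranks cannot detect this. We use Montgomery's theorem \cite[22.22]{Ke}: if $Y,Y'$ are Polish and $A\subseteq Y\times Y'$ is $\Sig_\alpha$, then the set of $y\in Y$ for which the section $A_y$ is nonmeager is $\Sig_\alpha$.

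\begin{proposition}\label{prop:vaught}
If a class $\A$ is $\Sig_\alpha$ in $\B$, then it is $\Sig_\alpha$ in $\PP_\infty$.
\end{proposition}
\begin{proof}
Choose a $\Sig_\alpha$ set $A\subseteq\PP$ with $A\cap\B=\{\nu\in\B:X_\nu\in\A\}$. With $\widehat\mu$ as in \eqref{eq:hat}, define a continuous map $\Psi:\PP_\infty\times(\ell_2)^\N\to\PP$ by
\[
\Psi(\mu,v)\Big(\sum_na_ne_n\Big)=\widehat\mu\Big(\sum_na_nv_n\Big).
\]
Fix $\mu\in\PP_\infty$. The canonical operator $\ell_2\to X_{\widehat\mu}$ has dense and infinite-dimensional range. So the sequences $v$ whose images are linearly independent and dense in $X_{\widehat\mu}$ form a countable intersection of dense open sets. For each such $v$, we have $\Psi(\mu,v)\in\B$ and $X_{\Psi(\mu,v)}\equiv X_\mu$. Hence $X_\mu\in\A$ if and only if $\{v:\Psi(\mu,v)\in A\}$ is nonmeager. It remains to apply Montgomery's theorem to $\Psi^{-1}(A)$.
\end{proof}

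\begin{proof}[Proof of Theorem~\ref{thm:C}(i) and (ii)]
The spaces $\B$ and $SB_\infty(X)$, with any admissible topology, reduce continuously to $\PP_\infty$. In turn, $\PP_\infty$ reduces continuously to $(SB_\infty(\G),\tau_W)$ by Theorem~\ref{thm:A}(ii). Together with Proposition~\ref{prop:vaught}, this proves (i). The preimage of a $\Sig_\alpha$ set under a $\Sig_2$-measurable map is $\Sig_{1+\alpha}$, so (ii) follows from (i) and Theorem~\ref{thm:A}(i).
\end{proof}

\subsection{The loss of one level is unavoidable}

At the first level there is a natural example. The class $\mathcal L$ is closed in $(SB_\infty(C(2^\N)),\tau_W)$ by Corollary~\ref{cor:L}, while its codes form a dense proper subset of $\B$. To treat all levels, we return to the space $Z$. For $I\subseteq\N$ put
\[
Z_I=\overline{\Span}\big(E\cup\{h_{2j}:j\in\N\}\cup\{h_{2k-1}:k\in I\}\big)\subseteq Z.
\]

\begin{lemma}\label{lem:open}
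For each $k\in\N$ there is a class $\OO_k$, open in $(SB_\infty(C(2^\N)),\tau_W)$, such that $Z_I\in\OO_k$ if and only if $k\notin I$.
\end{lemma}
\begin{proof}
Put $z=h_{2k-1}$. By Lemma~\ref{lem:distances}, the weakly compact sets
\[
\{y\in Z:\ip yz=0,\ \|f-y\|\le\|f-z\|+2\delta\},\qquad f\in E,\ \delta>0,
\]
have empty intersection. So there are $f_1,\dots,f_m\in E$ and $\delta>0$ such that, with $r_i=\|f_i-z\|$,
\begin{equation}\label{eq:sep}
\max_i\big(\|f_i-y\|-r_i\big)>2\delta\qquad\text{whenever }\ip yz=0.
\end{equation}
Give $E$ the norm of $Z$. By Lemma~\ref{lem:plane}, there is $\eta>0$ with the following property: for each injective operator $T:E\to Z$ with $\|T\|,\|T^{-1}\|<1+\eta$, there is a sign $\varepsilon$ such that $\|Tf_i-\varepsilon f_i\|\le\delta$ for all $i$.

Let $\OO_k$ be the class of spaces $F$ admitting an injective operator $T:E\to F$ with
\begin{equation}\label{eq:O}
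\|T\|,\|T^{-1}\|<1+\eta\qquad\text{and}\qquad\inf_{y\in F}\max_i\big(\|Tf_i-y\|-r_i\big)>\delta.
\end{equation}
If $k\notin I$, then by \eqref{eq:sep} the inclusion $E\subseteq Z_I$ shows that $Z_I\in\OO_k$. If $k\in I$ and $T:E\to Z_I$ satisfies the first condition in \eqref{eq:O}, then $y=\varepsilon z$ shows that the second one fails. So $Z_I\notin\OO_k$.

Finally, let $F_n\to F$ in $(SB_\infty(C(2^\N)),\tau_W)$, and let $T:E\to F$ satisfy \eqref{eq:O}. There are operators $T_n:E\to F_n$ with $\|T_n-T\|\to0$. By Proposition~\ref{prop:gamma} with $x_i=Tf_i$, the pair $F_n,T_n$ satisfies \eqref{eq:O} for all large $n$. So $\OO_k$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
Let $D\subseteq2^\N$ be a $\Sig_{n+1}$ set which is not $\Pii_{n+1}$. Fix a bijection $\kappa:\N^n\to\N$, and write $\neg$ for the complement. There are closed sets $C_k\subseteq2^\N$ such that
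\[
D=\bigcup_{i_1}\neg\bigcup_{i_2}\neg\cdots\neg\bigcup_{i_n}C_{\kappa(i_1,\dots,i_n)}.
\]
Let $\A$ be the class given by the same expression with $\OO_k$ in place of $C_k$. As the classes $\OO_k$ are open, $\A$ is $\Sig_n$ in $(SB_\infty(C(2^\N)),\tau_W)$.

Choose continuous functions $g_k:2^\N\to[0,1]$ with $g_k^{-1}(0)=C_k$. For $x\in2^\N$, list a basis of $E$, the vectors $h_{2j}$ and the vectors $g_k(x)h_{2k-1}$ as one sequence $(y_l(x))_l$, in an order independent of $x$. The formula $\mu_x(a)=\|\sum_la_ly_l(x)\|$ defines a continuous map from $2^\N$ to $\PP_\infty$. We have $X_{\mu_x}\equiv Z_{I(x)}$, where $I(x)=\{k:x\notin C_k\}$.

By Lemma~\ref{lem:open}, $X_{\mu_x}\in\OO_k$ if and only if $x\in C_k$. Hence $X_{\mu_x}\in\A$ if and only if $x\in D$. Thus $\A$ is not $\Pii_{n+1}$ in $\PP_\infty$. By part (i), applied to the complement of $\A$, the same holds in $\B$ and in $(SB_\infty(\G),\tau_W)$.
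\end{proof}

The classes just constructed are defined by isometric conditions, and our method does not decide the following.

\begin{question}
Suppose that a class is closed under surjective isomorphisms. Is its Borel rank the same in $\PP_\infty$ and in all admissible topologies?
\end{question}

\end{document}
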